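\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Schmidt Games and Sharp Conditions on Resonant Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weil gave conditions on a family $\cF$ of resonant sets under which the set $\Bad(\cF)$ of badly approximable points is winning for the Schmidt game adapted to the weights of $\cF$. We strengthen his theorem to two equivalences. First, in a doubling space the absolute winning sets are exactly the supersets of his sets $\Bad(\cF)$. Second, we take countably many families $\cF_j$ in $\R^n$, with different weights, which are locally contained in affine subspaces of dimensions $k_j$. The sets $\Bad(\cF_j)$ are bound to intersect if and only if any $n$ of certain tropical linear spaces meet, and the intersection is then thick. This happens for all weights if $\sum k_j\le n-1$, and for generic weights only then. We also determine in which weighted games, including Schmidt's original one, a single set $\Bad(\cF)$ is bound to be winning. For finitely many families the criterion extends to products of doubling spaces. Its necessity is proved by means of a hat guessing game.
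\end{abstract}

\maketitle

\section{Introduction and Main Result}

\subsection{Introduction}
Consider the rational points of the plane with common denominator less than $e^t$, and a rectangle with sides $ce^{-(1+r_1)t}$ and $ce^{-(1+r_2)t}$, where $r_1+r_2=1$. If $c$ is small, the points inside the rectangle are collinear. This is the Simplex Lemma. A player who keeps stepping away from one line therefore ends at a point which is badly approximable with weights $(r_1,r_2)$. Kleinbock and Weiss \cite{KW} proved in this way that such points are winning for a version of Schmidt's game \cite{Schmidt} played with rectangles. Weil \cite{Weil} isolated what the argument uses. If the resonant sets lie locally in members of a collection $\cS$, and the space is diffuse with respect to $\cS$, then the badly approximable points are winning, and even absolute winning in a sense which extends \cite{McMullen} and \cite{BFKRW}.

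The game in Weil's theorem depends on the weights, so the theorem does not allow one to intersect sets with different weights. For rational points this difficulty has been overcome. Badziahin, Pollington and Velani \cite{BPV} proved Schmidt's conjecture that two weighted sets in the plane intersect, and An \cite{An} showed that they are winning for the original game. The hyperplane absolute winning property was proved for vectors by Beresnevich, Nesharim and Yang \cite{BNY} and for matrices by Wu \cite{Wu}. These proofs use the arithmetic of the resonant points. On the axiomatic side, Fishman, Simmons and Urba\'nski \cite[Appendix C]{FSU} introduced the potential game, which allows several sets to be removed at once. It is compared with Cantor constructions in \cite{BH,BHNS}. These criteria concern one metric at a time.

This leaves two questions. Which winning sets do Weil's conditions reach? And do his conditions already imply the winning property for other weights, which would give an axiomatic proof of Schmidt's conjecture? We show that in doubling spaces they reach all absolute winning sets. The answer to the second question is positive in a certain range of weights and dimensions and negative outside it, and we determine this range exactly.

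\subsection{Illustration of the main result}
Let $X$ be a nonempty complete subspace of a metric space $(\bar X,d)$, and let $\cS$ be a nonempty collection of subsets of $\bar X$. Balls $B(x,\rho)\subset\bar X$ are closed, and $d(x,\emptyset)=\infty$. A \emph{family} $\cF=(\Lambda,R_\lambda,s_\lambda)$ consists of countably many resonant sets $R_\lambda\subset\bar X$ with sizes $s_\lambda\ge0$. Put
\begin{equation}\label{bad}
\Bad_X(\cF)=\Big\{x\in X:\inf_{\lambda}e^{s_\lambda}d(x,R_\lambda)>0\Big\},
\qquad R(t)=\bigcup_{s_\lambda\le t}R_\lambda .
\end{equation}
The space $X$ is \emph{diffuse} with respect to $\cS$ if there is $\beta\in(0,1]$ such that, for all $x\in X$, $\rho\le1$ and $S\in\cS$, some $y\in X\cap B(x,\rho)$ has $d(y,S)\ge\beta\rho$.

A set $P\subset\bar X$ is \emph{$t$-flat} if, for every $x\in X$, the set $P\cap B(x,e^{-t})$ lies in a member of $\cS$. We call $\cF$ \emph{admissible} if it is nested ($s_\lambda\le s_{\lambda'}$ implies $R_\lambda\subset R_{\lambda'}$), only finitely many sizes lie below any given bound, and $R(t)$ is $t$-flat for all $t\geq 0$. Up to normalization, these are the hypotheses of \cite[Theorem 1.1]{Weil}. We call $\cF$ \emph{weakly admissible} if there are $n_*\in\N$ and $l_*\ge0$ such that, for all $x\in X$ and $t\ge0$,
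\[
B(x,e^{-t-l_*})\cap\bigcup_{t-1<s_\lambda\le t}R_\lambda
\]
is covered by $n_*$ members of $\cS$. No nesting is required here. Recall that $X$ is \emph{doubling} if every ball of $X$ is covered by a bounded number of balls of half its radius. The games are described in Subsection \ref{games}.

\begin{theorem}\label{thmA}
Let $X$ be doubling and diffuse with respect to $\cS$. For $E\subset X$ the following are equivalent.
\begin{itemize}
\item[(i)] $E\supset\Bad_X(\cF)$ for some admissible family $\cF$.
\item[(ii)] $E\supset\Bad_X(\cF)$ for some weakly admissible family $\cF$.
\item[(iii)] $E$ is absolute winning with respect to $\cS$.
\end{itemize}
\end{theorem}

Weil's theorem is the implication (i)$\Rightarrow$(iii). The implication (ii)$\Rightarrow$(iii) is in substance a case of \cite[Theorem C.8]{FSU}. The new part is the return to (i).

We turn to several weights. A \emph{weight} is a vector $r\in(0,\infty)^n$. It defines the boxes
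\[
\psi_r(x,t)=\prod_{i=1}^n\,[x_i-e^{-r_it},\,x_i+e^{-r_it}]\subset\R^n .
\]
Multiplying $r$ by a constant, and dividing all sizes by it, only changes the unit of time. So we may assume that all $r_i\ge1$. The boxes are then the balls of the metric $d_r(x,y)=\max_i|x_i-y_i|^{1/r_i}$. We write $\Bad^r(\cF)$ for the set \eqref{bad} formed with $d_r$, and say \emph{$\psi_r$-winning} for winning with respect to $d_r$. For $0\le k\le n-1$, a family is \emph{$(r,k)$-admissible} if it is admissible for $d_r$ and the collection $\cS_k$ of affine subspaces of dimension $k$.

For two weights put
\[
I(w,r)=\Big\{i:\ \frac{w_i}{r_i}=\min_l\frac{w_l}{r_l}\Big\}.
\]
Pairs $(r^j,k_j)$ are \emph{compatible} if there is a weight $w$ with $|I(w,r^j)|>k_j$ for every $j$. In logarithmic coordinates the condition $|I(w,r)|>k$ defines a tropical linear space of codimension $k$, so compatibility means that these spaces meet. A subset of $\R^n$ is \emph{thick} if it has Hausdorff dimension $n$ in every nonempty open set.

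\begin{theorem}\label{thmB}
For finitely or countably many pairs $(r^j,k_j)$ the following are equivalent.
\begin{itemize}
\item[(i)] $\bigcap_j\Bad^{r^j}(\cF_j)\ne\emptyset$ for every choice of $(r^j,k_j)$-admissible families $\cF_j$.
\item[(ii)] This intersection is thick for every such choice.
\item[(iii)] Every subcollection of at most $n$ pairs is compatible.
\end{itemize}
For finitely many pairs, (iii) holds if and only if the whole collection is compatible. If $|I(w,r^j)|>k_j$, then $\Bad^{r^j}(\cF_j)$ is absolute $\psi_w$-winning with respect to hyperplanes.
\end{theorem}

Weil's theorem covers one weight and $k\le n-1$. With several weights, the same bound applies to the sum of the dimensions.

\begin{corollary}\label{corSum}
If $\sum_jk_j\le n-1$, the intersection in Theorem \ref{thmB} is thick, whatever the weights. If $\sum_jk_j\ge n$ and the numbers $r^j_i$ are multiplicatively independent, it is empty for suitable admissible families.
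\end{corollary}

\begin{corollary}\label{corGame}
The set $\Bad^r(\cF)$ is $\psi_w$-winning for every $(r,k)$-admissible $\cF$ if and only if $|I(w,r)|>k$. If $|I(w,r)|\le k$, there is such an $\cF$ for which the complement of $\Bad^r(\cF)$ is absolute $\psi_w$-winning with respect to hyperplanes.
\end{corollary}

Take $w=(1,\dots,1)$. Then Weil's conclusion improves to winning for Schmidt's original game, and to hyperplane absolute winning, exactly when the largest entry of $r$ occurs more than $k$ times. Take instead $k_1=k_2=n-1\geq 1$. Two such pairs are compatible only if their weights are proportional. Hence no argument which uses only nestedness and the conclusion of the Simplex Lemma can prove Schmidt's conjecture.

Theorem \ref{thmC} below gives the criterion for finitely many families in products of metric spaces, with general collections $\cS$. For one factor its first part is \cite[Theorem 1.1]{Weil}. We do not treat contractions which are not simultaneously diagonal.

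The idea of playing in the most contracted directions is familiar from work on nondense orbits \cite{BFK,AGK}. Here it is applied relative to an auxiliary weight $w$, which in general differs from all the given ones. For the converse, we let each family guess some digits of a point from other digits. Without a common $w$ these dependencies run in a circle, and one guess can be forced to be right. The pigeonhole step comes from the hat guessing strategy of Butler, Hajiaghayi, Kleinberg and Leighton \cite{Hats} for complete bipartite graphs. See \cite{GG,ABST} for related strategies on directed cycles.

\medskip
\noindent\emph{Outline of the paper.}
Section \ref{sec2} contains the general theory. We recall the games (Subsection \ref{games}), prove Theorem \ref{thmA} (Subsections \ref{strategies} and \ref{converse}), establish the criterion in product spaces (Subsections \ref{products} and \ref{guessing}) and study compatibility (Subsection \ref{tropical}). Section \ref{sec3} applies this to affine subspaces, where Theorem \ref{thmB} and its corollaries are proved, and then to dynamical examples.

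\section{Schmidt Games on Metric Spaces and their Products}\label{sec2}

\subsection{The games}\label{games}
For $x\in X$ and $t\ge0$ let $\psi(x,t)=X\cap B(x,e^{-t})$. We call $t$ the time of the ball. In both games player $B$ opens with some $\psi(x_1,t_1)$. The balls are nested and shrink to a point, the \emph{outcome}. Player $A$ wins if the outcome lies in the target set $E$.

In \emph{Schmidt's game} with parameters $a,b>0$, player $A$ chooses a ball of time $t_k+a$ inside $\psi(x_k,t_k)$, and $B$ chooses inside it a ball of time $t_{k+1}=t_k+a+b$. The set $E$ is \emph{winning} if, for some $a$, player $A$ has a winning strategy for every $b$. She then has one for every larger $a$, since she can shrink her balls concentrically. Hence two winning sets intersect, by \cite[Theorem 2.4]{KW}.

In the \emph{absolute game with respect to $\cS$}, with parameters $b\ge b_*>0$, player $A$ chooses $S_k\in\cS$. Then $B$ chooses
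\[
\psi(x_{k+1},t_{k+1})\subset\{y\in\psi(x_k,t_k):d(y,S_k)>e^{-t_k-b}\},
\qquad b_*\le t_{k+1}-t_k\le b .
\]
If $X$ is diffuse and $b_*$ is large, $B$ always has a move. The set $E$ is \emph{absolute winning with respect to $\cS$} if, for some such $b_*$, player $A$ has a winning strategy for every $b\ge b_*$. For hyperplanes in $\R^n$ this gives the hyperplane absolute winning sets of \cite{BFKRW}; compare \cite[Section 2]{BNY}.

We shall use the following immediate consequence of \eqref{bad}.
\begin{equation}\label{gaps}
\begin{minipage}{0.85\textwidth}
If $c>0$ and $d(z,R(t_\nu))\ge ce^{-t_\nu}$ along a sequence $t_\nu\to\infty$ with bounded gaps, then $z\in\Bad_X(\cF)$.
\end{minipage}
\end{equation}

\subsection{Conditions on the resonant sets and strategies}\label{strategies}

\begin{proposition}\label{weak}
If $X$ is doubling and diffuse and $\cF$ is weakly admissible, then $\Bad_X(\cF)$ is absolute winning with respect to $\cS$.
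\end{proposition}

\begin{proof}
Fix $b$. Every ball $\psi(x,t)$ is covered by $M=M(b)$ subsets of diameter at most $\frac12e^{-t-b}$. The \emph{pattern} of $S\in\cS$ is the collection of those subsets which contain a point within $\frac12e^{-t-b}$ of $S$. Suppose that $S$ and $S'$ have the same pattern. Then every point of the ball within $\frac12e^{-t-b}$ of $S'$ is within $e^{-t-b}$ of $S$.

Given a finite list of members of $\cS$, let $A$ play one whose pattern is the most frequent in the list. The outcome then has distance more than $\frac12e^{-t-b}$ from a proportion at least $2^{-M}$ of the list, and these sets are struck off.

Put $l=l_*+1$ and choose $K\in\N$ with
\[
Kb\ge t_1,\qquad n_*(Kb+1)(1-2^{-M})^K<1 .
\]
Divide the game into blocks of $K$ rounds, and let $\psi(x,T_p)$ be the ball opening block $p\ge0$. In this block $A$ treats the $\lambda$ with $T_{p-1}-l<s_\lambda\le T_p-l$, where $T_{-1}=-\infty$. These sizes lie in at most $Kb+1$ intervals $(t-1,t]$ with $0\le t\le T_p-l$. So the parts of these $R_\lambda$ in $B(x,2e^{-T_p})$ are covered by a list of at most $n_*(Kb+1)$ members of $\cS$. After $K$ rounds the list is empty. Thus the outcome $z$ satisfies $d(z,R_\lambda)\ge\frac12e^{-T_p-Kb}$. Since $T_p\le s_\lambda+l+Kb$, we obtain $e^{s_\lambda}d(z,R_\lambda)\ge\frac12e^{-l-2Kb}$ for every $\lambda$.
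\end{proof}

\begin{remark}
The doubling assumption cannot be dropped here, even for compact spaces. Let $X=\prod_{u\ge1}\{1,\dots,2u\}$ with $d(x,y)=e^{-\min\{u:x_u\ne y_u\}}$. Let $\cS$ consist of the sets $S$ such that every cylinder contains a cylinder, longer by one symbol, which misses $S$. Then $X$ is diffuse. The sets
\[
R_p=\{x:x_u\ne p\text{ for all }u\ge p/2\},\qquad s_p=p/2\quad(p\in\N),
\]
form a weakly admissible family with $n_*=2$ and $l_*=0$. In a badly approximable sequence every symbol $p$ occurs at a position at most $p/2+c$, with $c$ fixed. There are too few positions for this, so $\Bad_X(\cF)=\emptyset$.
\end{remark}

\subsection{From strategies back to resonant sets}\label{converse}
A set is \emph{$\rho$-separated} if its points have mutual distances at least $\rho$.

\begin{lemma}\label{colour}
Let $X$ be doubling and $C\ge1$. There is $N\in\N$ with the following property. If $V\subset X$ is $(e^{-t}/C)$-separated and $S_v\in\cS$ for $v\in V$, then $\bigcup_{v\in V}S_v\cap B(v,Ce^{-t})$ is a union of $N$ sets which are $t$-flat.
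\end{lemma}

\begin{proof}
Each point of $V$ has a bounded number of points of $V$ within distance $(2C+2)e^{-t}$. Colour $V$ greedily so that such neighbours get different colours. A ball of radius $e^{-t}$ meets at most one ball $B(v,Ce^{-t})$ of each colour.
\end{proof}

The next lemma merges infinitely many systems of flat sets into a single admissible family. It is used for both main theorems.

\begin{lemma}\label{nest}
Let $N\in\N$ and $b_p=2^{p+5}Np$. For all $p\ge1$ and $\ell\ge0$, let $P_{p,\ell}$ be a union of $N$ sets which are $\ell b_p$-flat. Then there is an admissible family $\cF$ such that every $x\in\Bad_X(\cF)$ satisfies, for all sufficiently large $p$,
\begin{equation}\label{survive}
d(x,P_{p,\ell})>e^{-(\ell+1/2)b_p}\qquad\text{for all }\ell\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma_p$ be the set of positive odd multiples of $2^{p+2}$. These sets are disjoint, and distinct elements of $\Sigma_p$ and $\Sigma_{p'}$ differ by at least $2^{\min(p,p')+2}$. The interval $[\ell b_p,(\ell+\frac14)b_p)$ contains $Np$ elements of $\Sigma_p$. Divide them into $N$ runs of $p$ consecutive elements, and assign one run to each of the $N$ flat sets forming $P_{p,\ell}$. Let $Y_\sigma$ be the set to which $\sigma$ is assigned, and put $Y_\sigma=\emptyset$ for all other $\sigma\in\N$. Then $Y_\sigma$ is $\sigma$-flat.

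We define sets $R_\sigma$ of size $\sigma$ recursively, starting from $R_0=\emptyset$. Call $y$ \emph{$p$-deep at $\sigma$} if $d(y,R_\theta)\le e^{-\theta-p}$ for some $\theta\le\sigma$. Put $R_\sigma=R_{\sigma-1}\cup R'_\sigma$, where for $\sigma\in\Sigma_p$
\[
R'_\sigma=\{y\in Y_\sigma:\ d(y,R_{\sigma-1})>2e^{-\sigma}\text{ and $y$ is not $p$-deep at }\sigma-1\},
\]
and $R'_\sigma=\emptyset$ if $\sigma$ lies in no $\Sigma_p$. A ball of radius $e^{-\sigma}$ cannot meet both $R_{\sigma-1}$ and $R'_\sigma$. By induction $R_\sigma$ is $\sigma$-flat, so the family is admissible.

Let $y\in P_{p,\ell}$, and let $\sigma_1<\dots<\sigma_p$ be the run of a flat set containing $y$. We claim that $y$ is $p$-deep at $\sigma_p$. Suppose not. Then $y$ belongs to none of the sets $R'_{\sigma_\nu}$, and so $d(y,R_{\sigma_\nu-1})\le2e^{-\sigma_\nu}$ for each $\nu$. Choose $\theta_\nu<\sigma_\nu$ and $z_\nu\in R'_{\theta_\nu}$ with $d(y,z_\nu)\le3e^{-\sigma_\nu}$, and let $\theta_\nu\in\Sigma_{p_\nu}$. As $y$ is not $p$-deep,
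\[
2^{\min(p,p_\nu)+2}\le\sigma_\nu-\theta_\nu<p+2 .
\]
It follows that $1\le p_\nu<p$ and $\sigma_\nu-\theta_\nu\ge p_\nu+2$. There are $p$ indices $\nu$, so $p_\nu=p_{\nu'}$ for some $\nu<\nu'$. Then $\theta_{\nu'}>\sigma_{\nu'}-p-2>\sigma_\nu>\theta_\nu$, and
\[
d(z_{\nu'},R_{\theta_\nu})\le d(z_{\nu'},z_\nu)\le6e^{-\sigma_\nu}\le e^{-\theta_\nu-p_\nu}.
\]
Hence $z_{\nu'}$ is $p_{\nu'}$-deep at $\theta_{\nu'}-1$. This contradicts $z_{\nu'}\in R'_{\theta_{\nu'}}$ and proves the claim.

Suppose that \eqref{survive} fails for $p$ and $\ell$. Take $y\in P_{p,\ell}$ with $d(x,y)\le2e^{-(\ell+1/2)b_p}$. By the claim, $d(y,R_\theta)\le e^{-\theta-p}$ for some $\theta\le(\ell+\frac14)b_p$. Since $b_p/4\ge p$, we get $e^\theta d(x,R_\theta)\le3e^{-p}$. For $x\in\Bad_X(\cF)$ this can happen for only finitely many $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{weak}. Assume (iii). We record the winning strategies on trees of balls, in the spirit of \cite{BH,BHNS}, and then merge them. Take $N$ from Lemma \ref{colour} with $C=4$. If $b_p<b_*$, put $P_{p,\ell}=\emptyset$. Otherwise fix a winning strategy for $b=b_p$, put $\rho_\ell=e^{-\ell b}$, and choose maximal $(\rho_\ell/4)$-separated sets $V_\ell\subset X$.

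We declare some points of $V_\ell$ \emph{live}, and attach to each of them a finite play which follows the strategy and ends with $\psi(v,\ell b)$. All points of $V_0$ are live, with the play $\psi(v,0)$. For a live point $v$, let $S_v$ be the answer of $A$ to its play. A point $v'\in V_{\ell+1}$ is live if $\psi(v',(\ell+1)b)$ is a legal continuation of the play of some live $v\in V_\ell$. We select one such $v$ as the parent of $v'$ and extend its play. Put
\[
P_{p,\ell}=\bigcup_{v\in V_\ell\text{ live}}S_v\cap B(v,4\rho_\ell).
\]
Let $\cF$ be the family given by Lemma \ref{nest}. Let $x\in\Bad_X(\cF)$, and fix $p$ with $b_p\ge b_*$ for which \eqref{survive} holds.

Choose $v_\ell\in V_\ell$ within $\rho_\ell/4$ of $x$. If $v_\ell$ is live, then \eqref{survive} gives $d(x,S_{v_\ell})>3\rho_{\ell+1}$. The ball $\psi(v_{\ell+1},(\ell+1)b)$ lies within $\frac54\rho_{\ell+1}$ of $x$, so it is a legal continuation. By induction all $v_\ell$ are live.

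The balls of their ancestors contain $x$, so there are finitely many ancestors on each level. By K\"onig's lemma they contain an infinite branch. This branch is a play which follows the strategy and has outcome $x$. Hence $x\in E$.
\end{proof}

\subsection{Product spaces and several weights}\label{products}
Let $X_i$ be a nonempty complete subspace of $(\bar X_i,d_i)$ for $i\in[n]=\{1,\dots,n\}$. Put $X=\prod X_i$ and $\bar X=\prod\bar X_i$. A weight $r$, normalized so that $r_i\ge1$, defines the metric $d_r=\max_id_i^{1/r_i}$. It makes $X$ complete, and doubling if all $X_i$ are doubling. We write $B_r$, $\psi_r$ and $\Bad^r_X$ for the objects formed with $d_r$.

For $J\subset[n]$, the \emph{$J$-slice} of radius $\rho$ at $x\in X$ is
\[
\{y\in X:\ d_r(x,y)\le\rho,\ y_i=x_i\text{ for }i\notin J\}.
\]
Given a pair $(r,\cS)$, we say that
\begin{itemize}
\item $J$ is \emph{diffuse} if there is $\beta\in(0,1]$ such that, for every $S\in\cS$, every $J$-slice of radius $\rho\le1$ contains a point $y$ with $d_r(y,S)\ge\beta\rho$;
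\item $J$ is \emph{covered} if, for every $\e>0$, every $J$-slice of radius $1$ lies within $d_r$-distance $\e$ of a member of $\cS$.
\end{itemize}
Neither notion depends on the normalization of $r$. The diffuseness of $[n]$ is Weil's hypothesis.

\begin{theorem}\label{thmC}
Consider finitely many pairs $(r^j,\cS^j)$, $j=1,\dots,m$.
\begin{itemize}
\item[(a)] Let $w$ be a weight such that $I(w,r^j)$ is diffuse for $(r^j,\cS^j)$ for every $j$. Then $\bigcap_j\Bad_X^{r^j}(\cF_j)$ is $\psi_w$-winning whenever each $\cF_j$ is admissible for $d_{r^j}$ and $\cS^j$.
\item[(b)] Let the $X_i$ be doubling. Suppose that for every weight $w$ there is $j$ such that $I(w,r^j)$ is covered for $(r^j,\cS^j)$. Then there are such admissible families with $\bigcap_j\Bad_X^{r^j}(\cF_j)=\emptyset$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a)]
Rescale the weights so that $1\le r^j_i\le w_i$, with $r^j_i=w_i$ exactly for $i\in I(w,r^j)$. Then $d_{r^j}\le d_w$ wherever $d_w\le1$, and the two metrics agree on $I(w,r^j)$-slices. Let $\beta$ be a common diffuseness constant and put $a=\log(4/\beta)$.

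Player $A$ attends to $\cF_j$ in the rounds congruent to $j$ modulo $m$. Write $r=r^j$, and let $\psi_w(x,t)$ be the ball of $B$, where we may assume $t\ge1$. Choose $S\in\cS^j$ containing $R_j(t-1)\cap B_r(x,e^{1-t})$. In the $I(w,r)$-slice of radius $\frac12e^{-t}$ at $x$, choose $y$ with $d_r(y,S)\ge\frac\beta2e^{-t}$. Player $A$ plays $\psi_w(y,t+a)$, which is legal.

The outcome $z$ satisfies $d_r(z,S)\ge\frac\beta4e^{-t}$ and $d_r(z,x)\le e^{-t}$. Hence $d_r(z,R_j(t-1))\ge\frac\beta4e^{-t}$, and \eqref{gaps} applies.
\end{proof}

Part (b) is proved in the next subsection. For homogeneous collections the two parts are exhaustive.

\begin{corollary}
Let $X=\bar X=\R^n$, and let $\cS^j$ be any collection invariant under translations and under the maps $\operatorname{diag}(e^{r^j_1t},\dots,e^{r^j_nt})$, $t\in\R$. Then $\bigcap_{j\le m}\Bad^{r^j}(\cF_j)\ne\emptyset$ for all admissible families if and only if there is a weight $w$ as in Theorem \ref{thmC}(a).
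\end{corollary}

\begin{proof}
Suppose that $J$ is not diffuse. For every $\e>0$, some $J$-slice of some radius $\rho$ then lies within $\e\rho$ of a member of $\cS^j$. The given maps carry this slice to any prescribed $J$-slice of radius $1$, and multiply $d_{r^j}$ by $1/\rho$. So $J$ is covered.
\end{proof}

\subsection{A guessing game}\label{guessing}
Let $\cN_j$ be the collection of covered sets for $(r^j,\cS^j)$. Throughout this subsection we assume, as in Theorem \ref{thmC}(b), that
\begin{equation}\label{incompatible}
\text{for every weight $w$ there is $j$ with }I(w,r^j)\in\cN_j .
\end{equation}
Fix $q,b\in\N$. An \emph{array} is a map $\delta:[n]\times\N\to[q]$. We think of $\delta(i,u)$ as the $u$-th digit of the $i$-th coordinate of a point. For $a\in(0,\infty)^n$ put $D(a)=\{(i,u):u\le a_i\}$.

A \emph{guess} consists of an index $j$, a set $J\in\cN_j$, a time $t\in b\N$ and a map $g:[q]^{D(tr^j)}\to[q]^W$, where
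\[
W=W(j,J,t)=\{(i,u):\ i\notin J,\ tr_i^j<u\le(t+b)r_i^j\}
\]
is its \emph{window}. The guess is \emph{right} for $\delta$ if $g(\delta|_{D(tr^j)})=\delta|_W$. A \emph{scheme} is a finite set of guesses with distinct times. An array \emph{defeats} a scheme if none of the guesses is right for it.

\begin{proposition}\label{hats}
For all $q$ and $b$ there is a scheme which no array defeats.
\end{proposition}

\begin{proof}
By \eqref{incompatible} we may assume that $\cN_1$ contains a set $J_1$. Let $h_0$ bound the cardinality of all windows, and put $Q=q^{h_0}$. By a progression we mean an infinite arithmetic progression in $b\N$. Every progression is the disjoint union of two progressions.

Call $a\in(0,\infty)^n$ \emph{decodable} if there is $L\in\N$ such that, for every progression $\cT$ and every $h\in\N$, the following holds for all large $T$:
\begin{quote}
For every $D\subset D(Ta)$ with $|D|\le h$ there are a scheme with times in $\cT$ and a list of at most $L$ words in $[q]^D$, depending only on $\delta|_{D(Tr^1)}$, such that the list contains $\delta|_D$ whenever $\delta$ defeats the scheme.
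\end{quote}
It is essential that $L$ does not depend on $h$.

\emph{Step 1.} The vector $r^1$ is decodable, with $L=1$ and the empty scheme. A vector which is coordinatewise at most a decodable one is decodable. If $a$ and $a'$ are decodable, so is their coordinatewise maximum. To see this, split $D$ into a subset of $D(Ta)$ and a subset of $D(Ta')$. Use disjoint subprogressions of $\cT$ for the two parts, and take the product of the two lists.

\emph{Step 2. Let $a$ be decodable, $J\in\cN_j$ and $\tau>0$. If $\tau r_i^j<a_i$ for all $i\notin J$, then $\tau r^j$ is decodable.}

Let $L$ be the constant of $a$. Given $\cT$ and $h$, split $\cT$ into progressions $\cT'$ and $\cT''$, and put $K=Q^{q^h}$. Let $t_1<\dots<t_K$ be the first elements of $\cT'$ which are at least $\tau T$, and put $W_\nu=W(j,J,t_\nu)$. The difference $t_K-\tau T$ is bounded as $T\to\infty$. So for large $T$ the set $D'=\bigcup_\nu W_\nu$ lies in $D(Ta)$, and $|D'|\le Kh_0$. Since $a$ is decodable, we obtain a scheme with times in $\cT''$ and a list of at most $L$ candidates for $\delta|_{D'}$.

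Let $D\subset D(\tau Tr^j)$ with $|D|\le h$. Let $f_1,\dots,f_K$ run through all maps $[q]^D\to[Q]$, with repetitions allowed, and fix surjections $\pi_\nu:[Q]\to[q]^{W_\nu}$. Add to the scheme the guesses with data $j,J,t_\nu$ which predict $\pi_\nu(f_\nu(\delta|_D))$. This is allowed because $D\subset D(t_\nu r^j)$. For $\eta\in[q]^{D'}$ put
\[
\mathcal M(\eta)=\{\xi\in[q]^D:\ \pi_\nu(f_\nu(\xi))\ne\eta|_{W_\nu}\text{ for all }\nu\}.
\]
Then $|\mathcal M(\eta)|<Q$. Otherwise some $f_\nu$ would map $\mathcal M(\eta)$ onto $[Q]$, and $\pi_\nu\circ f_\nu$ would take the value $\eta|_{W_\nu}$ on $\mathcal M(\eta)$.

If $\delta$ defeats the enlarged scheme, then $\delta|_{D'}$ is one of the $L$ candidates and $\delta|_D\in\mathcal M(\delta|_{D'})$. So the union of the sets $\mathcal M(\eta)$ over the candidates $\eta$ is a list as required, of size at most $LQ$.

\emph{Step 3. Every vector is decodable.}

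Let $\tau_j$ be the supremum of the $\tau$ for which $\tau r^j$ is decodable, with $\tau_j=0$ if there is none. Then $\tau_1\ge1$. It suffices to show that some $\tau_j$ is infinite. Suppose not, and let $w$ be the coordinatewise maximum of the vectors $\tau_jr^j$. This is a weight, and by Step 1 the vector $\theta w$ is decodable for every $\theta\in(0,1)$.

By \eqref{incompatible} there is $j$ with $J=I(w,r^j)\in\cN_j$. Put $\lambda=\min_iw_i/r_i^j$, so that $\lambda\ge\tau_j$. For $i\notin J$ we have $w_i>\lambda r_i^j$. Hence there are $\theta<1$ and $\tau>\lambda$ with $\tau r_i^j<\theta w_i$ for all $i\notin J$. By Step 2 the vector $\tau r^j$ is decodable, which contradicts $\tau>\tau_j$.

\emph{Step 4.} Let $L$ be the constant of the decodable vector $2r^1$. Split $b\N$ into progressions $\cT'$ and $\cT''$. Let $t_1<\dots<t_L$ be the first elements of $\cT'$ which are at least $T$. For large $T$, the union $D$ of the windows $W_\nu=W(1,J_1,t_\nu)$ lies in $D(2Tr^1)$, and $|D|\le Lh_0$. We obtain a scheme with times in $\cT''$ and a list $\xi_1,\dots,\xi_L\in[q]^D$, padded arbitrarily, which depends only on $\delta|_{D(Tr^1)}$.

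Add the guesses with data $1,J_1,t_\nu$ which predict $\xi_\nu|_{W_\nu}$. This is allowed because $t_\nu\ge T$. If $\delta$ defeats the original scheme, then $\delta|_D=\xi_\nu$ for some $\nu$, and the $\nu$-th new guess is right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(b)]
We first attach digits to points. For $u\ge0$ let $V_{i,u}$ be a maximal $e^{-u}$-separated subset of $X_i$. Give each point of $V_{i,u+1}$ a parent in $V_{i,u}$ within distance $e^{-u}$. By doubling, there is $q$ such that no point has more than $q$ children. Number the children of each point.

For every $x\in X$ fix points $v_{i,u}(x)\in V_{i,u}$, each the parent of the next, with
\[
d_i(x_i,v_{i,u}(x))\le2e^{-u}.
\]
They exist by K\"onig's lemma. Indeed, if a point of $V_{i,U}$ is within $e^{-U}$ of $x_i$, then its ancestor on level $u$ is within $2e^{-u}$ of $x_i$, and on each level there are finitely many such points. Let $\delta_x(i,u)$ be the number of $v_{i,u}(x)$ among the children of $v_{i,u-1}(x)$.

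Choose $N$ so that Lemma \ref{colour} holds with $C=7$ for all the metrics $d_{r^j}$. For each $p$, fix a scheme as in Proposition \ref{hats} with $b=b_p$. We convert a guess $(j,J,t,g)$ of this scheme, with $t=\ell b$, into a set $P^j_{p,\ell}$. Write $r=r^j$.

The set $V=\prod_iV_{i,\lfloor r_it\rfloor}$ is $e^{-t}$-separated for $d_r$. A point $v\in V$ determines, through its ancestors, a word on $D(tr)$. Applying $g$ gives a word on the window. For each $i\notin J$, follow these digits from $v_i$ to a descendant $v_i'\in V_{i,\lfloor r_i(t+b)\rfloor}$. Discard $v$ if one of the required children does not exist. Otherwise let $c(v)\in X$ have the coordinates $v_i$ for $i\in J$ and $v_i'$ for $i\notin J$. Since $J$ is covered, the $J$-slice of radius $1$ at $c(v)$ lies within $e^{-t-b}$ of some $S_v\in\cS^j$. Put
\[
P^j_{p,\ell}=\bigcup_vS_v\cap B_r(v,7e^{-t}).
\]
All sets $P^j_{p,\ell}$ not defined in this way are empty. By Lemma \ref{colour}, each $P^j_{p,\ell}$ is a union of $N$ sets which are $\ell b_p$-flat for $d_{r^j}$ and $\cS^j$.

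Suppose that the guess is right for $\delta_x$, and let $v_i=v_{i,\lfloor r_it\rfloor}(x)$. Then $d_r(x,v)\le6e^{-t}\leq 1$. Moreover $v$ is not discarded, and $v_i'=v_{i,\lfloor r_i(t+b)\rfloor}(x)$ for $i\notin J$. Let $y$ have the coordinates $x_i$ for $i\in J$ and $v'_i$ for $i\notin J$. This point lies in the slice at $c(v)$, and $d_r(x,y)\le6e^{-t-b}$. So some point of $S_v$ is within $8e^{-t-b}$ of $x$, and it lies in $B_r(v,7e^{-t})$. Therefore
\begin{equation}\label{caught}
d_{r^j}(x,P^j_{p,\ell})\le8e^{-(\ell+1)b_p}\le e^{-(\ell+1/2)b_p}.
\end{equation}

Apply Lemma \ref{nest} for each $j$ to obtain admissible families $\cF_j$. A point of $\bigcap_j\Bad_X^{r^j}(\cF_j)$ would satisfy \eqref{survive} for all $j$ once $p$ is large. But for every $x$ and $p$ some guess is right, so \eqref{caught} holds for some $j$ and $\ell$. The intersection is therefore empty.
\end{proof}

\subsection{Compatible weights}\label{tropical}
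Put $\cC_j=\{w:|I(w,r^j)|>k_j\}$. This set is invariant under scaling. It is also closed under coordinatewise minima, since $I(\min(w,w'),r)$ contains $I(w,r)$ or $I(w',r)$.

Parts (a) and (c) of the next lemma are forms of the tropical Cramer rule and the tropical Helly theorem; see \cite{RST,GM}. We include the short proofs.

\begin{lemma}\label{trop}
Consider finitely many pairs $(r^j,k_j)$, $j=1,\dots,m$.
\begin{itemize}
\item[(a)] If $\sum k_j\le n-1$, they are compatible.
\item[(b)] If $\sum k_j\ge n$ and the $r_i^j$ are multiplicatively independent, they are not compatible.
\item[(c)] If every subcollection of at most $n$ pairs is compatible, so is the whole collection.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $z>1$, the system of at most $n-1$ equations
\[
\sum_{i=1}^n i^\kappa z^{\log r_i^j}\,y_i=0\qquad(1\le j\le m,\ 0\le\kappa<k_j)
\]
has a real solution with $\max_i|y_i|=1$. Along a sequence $z\to\infty$ we have $\log|y_i|/\log z\to-\omega_i\in[-\infty,0]$, with some $\omega_i=0$. Let $M_j$ be the set of $i$ which maximize $\log r_i^j-\omega_i$.

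Suppose that $|M_j|\le k_j$. The equations with index $j$ and $\kappa<|M_j|$ have an invertible Vandermonde matrix on $M_j$. They express the numbers $z^{\log r^j_i}y_i$, $i\in M_j$, as fixed linear combinations of those with $i\notin M_j$. This is impossible, as the latter have strictly smaller growth exponents. So $|M_j|>k_j$. Put $w_i=e^{\omega_i}$, replacing infinite entries by a sufficiently large number. Then $I(w,r^j)=M_j$.

(b) Suppose that $w\in\bigcap_j\cC_j$, and join $j$ to each $i\in I(w,r^j)$. This bipartite graph has $n+m$ vertices and at least $n+m$ edges, so it contains a cycle. If $j$ lies between $i$ and $i'$ on the cycle, then $w_i/w_{i'}=r^j_i/r^j_{i'}$. Multiplying around the cycle gives a nontrivial multiplicative relation.

(c) We use induction on $m>n$. For each $l\le m$ choose $w^l\in\bigcap_{j\ne l}\cC_j$. Apply (a) in dimension $m$ to the $n$ weights $(1/w_i^l)_{l\le m}$, $i\in[n]$, each with $k=1$. This gives $\lambda_1,\dots,\lambda_m>0$ such that, for every $i$, the minimum of $\lambda_lw_i^l$ over $l$ is attained at least twice. So for every $j$ the vector $\min_l\lambda_lw^l$ equals $\min_{l\ne j}\lambda_lw^l$, which lies in $\cC_j$.
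\end{proof}

By (a) and (b) with all $k_j=1$ and $n\geq2$, the number $n$ in (c), and hence in Theorem \ref{thmB}(iii), cannot be lowered.

\section{Applications}\label{sec3}

\noindent\textbf{I. Examples from Number Theory.}

\subsection{Affine subspaces of $\R^n$, $\C^n$ and $\Z_p^n$}
These are the spaces of the weighted examples in \cite{Weil}. Let $\mathbb K$ be $\R$, $\C$ or $\Q_p$ and $\bar X=\mathbb K^n$. Let $X$ be $\R^n$, $\C^n$ or $\Z_p^n$ respectively, and let $\cS_k$ consist of the affine $\mathbb K$-subspaces of dimension $k$.

\begin{proposition}\label{affine}
For $(r,\cS_k)$, a set $J$ is covered if $|J|\le k$ and diffuse if $|J|>k$. Consequently, for finitely many pairs $(r^j,k_j)$, the set $\bigcap_j\Bad_X^{r^j}(\cF_j)$ is nonempty for all admissible families if and only if the pairs are compatible. It is then $\psi_w$-winning for every $w\in\bigcap_j\cC_j$.
\end{proposition}

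\begin{proof}
If $|J|\le k$, every $J$-slice lies in a member of $\cS_k$. Let $|J|>k$ and $S\in\cS_k$. The projection of $S$ to $\mathbb K^J$ is a proper affine subspace. So a nonconstant function $f(y)=c_0+\sum_{i\in J}c_iy_i$ vanishes on $S$.

Given a slice of radius $\rho\le1$ at $x$, let $H$ be the maximum of $|c_i|\rho^{r_i}$ over $J$, attained at $i$. Choose $\xi\in\mathbb K$ with $\rho^{r_i}/p\le|\xi|\le\rho^{r_i}$, where $p=1$ for $\R$ and $\C$. Either $y=x$, or the point $y$ obtained by adding $\xi$ to $x_i$, satisfies $|f(y)|\ge H/(2p)$. On the other hand, $d_r(y,S)<\beta\rho$ with $\beta\le1$ implies $|f(y)|\le n\beta H$. So $J$ is diffuse with $\beta=1/(3np)$. Now apply Theorem \ref{thmC}.
\end{proof}

\subsection{Countably many weights on $\R^n$}
Under condition (iii) of Theorem \ref{thmB}, infinitely many pairs need not share a weight $w$. We shall therefore let $w$ vary slowly with time. The next lemma provides the single step.

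\begin{lemma}\label{slab}
Let $\cF$ be $(r,k)$-admissible, with all $r_i\ge1$. Let $\gamma\in(0,\infty)^n$ satisfy $|I(\gamma,r)|>k$ and $t=\min_i\gamma_i/r_i\ge1$. Let $\Pi$ be a box with half-sides $e^{-\gamma_i}$. Then there is a function $f(y)=c_0+\sum_ic_ie^{\gamma_i}y_i$ with $\sum_{i=1}^n|c_i|=1$ such that, for $y\in\Pi$ and $0<\e\le1$,
\[
|f(y)|\ge\e\quad\Longrightarrow\quad d_r(y,R(t-1))\ge\e e^{-t}.
\]
\end{lemma}

\begin{proof}
Let $x$ be the centre of $\Pi$, so that $\Pi\subset\psi_r(x,t)$. Choose $S\in\cS_k$ containing $R(t-1)\cap\psi_r(x,t-1)$. As above, there is an $f$ of the stated form which vanishes on $S$ and involves only the coordinates $i\in I(\gamma,r)$. For these $\gamma_i=r_it$. If $z\in R(t-1)$ and $d_r(y,z)<\e e^{-t}$, then $z\in\psi_r(x,t-1)$, so $f(z)=0$. Hence $|f(y)|<\sum_i|c_i|\e^{r_i}\le\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Clearly (ii) implies (i). If (iii) fails, apply Proposition \ref{affine} to an incompatible finite subcollection, and take the other families empty. This shows that (i) fails. The statement on finitely many pairs is Lemma \ref{trop}(c).

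\emph{The absolute game.} Let $|I(w,r)|>k$, and normalize so that $r_i\ge1$ and $\min_iw_i/r_i=1$. When $B$ plays $\psi_w(x,t)$ with $t\ge1$, apply Lemma \ref{slab} with $\gamma=tw$, and let $A$ play the hyperplane $\{f=0\}$. Put $\e=e^{-b\max_iw_i}$. A point with $|f|\le\e$ can be moved into this hyperplane by changing each coordinate by at most $e^{-w_i(t+b)}$, so it is deleted. The outcome $z$ thus has $d_r(z,R(t-1))\ge\e e^{-t}$, and \eqref{gaps} applies.

\emph{(iii) implies (ii).} Repeating pairs and families if necessary, assume that $j$ runs through $\N$. Normalize so that all $r_i^j\ge1$. By Lemma \ref{trop}(c) there are $w^m\in\cC_1\cap\dots\cap\cC_m$ with $\min_iw_i^m=1$.

As $\theta$ runs through a suitable compact interval, $\min(w^m,e^{-\theta}w^{m+1})$ moves inside $\cC_1\cap\dots\cap\cC_m$ from $w^m$ to a multiple of $w^{m+1}$. Divide this path by its smallest coordinate. The logarithms of the coordinates remain Lipschitz in $\theta$. Concatenating these paths and traversing them slowly, we obtain weights $w(u)$, $u\ge1$, such that
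\[
\min_iw_i(u)=1,\qquad|\log w_i(u')-\log w_i(u)|\le\tfrac12|\log u'-\log u|,
\]
and, for each $j$, we have $w(u)\in\cC_j$ for all large $u$.

Put $\gamma(u)=uw(u)$ and $t_j(u)=\min_i\gamma_i(u)/r_i^j$. Then $\gamma_i(u)\ge u\ge t_j(u)$, and $t_j(u)\to\infty$. The ratios $\gamma_i(u+b)/\gamma_i(u)$ lie between $(1+b/u)^{1/2}$ and $(1+b/u)^{3/2}$. Hence, for $0<b\le u$,
\begin{equation}\label{increments}
\gamma_i(u+b)-\gamma_i(u)\ge b/3,\qquad0\le t_j(u+b)-t_j(u)\le2b .
\end{equation}

Let $U$ be a nonempty open set, let $b$ be large and put $\e=e^{-b/3}$. Let $u_\ell=u_0+\ell b$. A box of level $\ell$ is one with half-sides $e^{-\gamma_i(u_\ell)}$. Choose $u_0\ge b$ so that $U$ contains a box of level $0$, and start from this box. In each retained box of level $\ell$, place a maximal grid of boxes of level $\ell+1$. By \eqref{increments} the grid fills a proportion at least $(1-\e)^n$ of the volume.

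Suppose that $\ell$ is an odd multiple of $2^{j-1}$, that $w(u_\ell)\in\cC_j$ and that $t_j(u_\ell)\ge1$. Apply Lemma \ref{slab} to $\cF_j$ with $\gamma=\gamma(u_\ell)$, and discard the boxes of the grid which meet $\{|f|<\e\}$. At all other levels discard nothing. On a box of the grid, $f$ varies by at most $2\e$. So the discarded boxes lie in $\{|f|\le3\e\}$. This slab has relative volume at most $3n\e$, since some $|c_i|\ge1/n$. For large $b$, at least half of the volume is therefore retained at each step.

Let $Y\subset U$ be the limit set. By Lemma \ref{slab}, \eqref{increments} and \eqref{gaps}, it lies in every $\Bad^{r^j}(\cF_j)$. Distribute a unit mass on $Y$, dividing the mass of each box equally among its retained children. A box of level $\ell$ receives at most $C2^\ell$ times its volume, where $C$ does not depend on $\ell$. Its sides are at most $2e^{-u_\ell}$.

Consider a set of diameter $\rho\in(e^{-u_\ell},e^{-u_{\ell-1}}]$. The boxes of level $\ell$ which meet it lie in a cube of side $5\rho$. So its mass is at most
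\[
C2^\ell(5\rho)^n\le C'\rho^{\,n-(\log2)/b}.
\]
The mass distribution principle gives $\dim Y\ge n-(\log2)/b$. Letting $b\to\infty$ proves (ii).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{corSum} and \ref{corGame}]
The first corollary follows from Theorem \ref{thmB} and Lemma \ref{trop}(a),(b).

For the second, if $|I(w,r)|>k$, then $\Bad^r(\cF)$ is $\psi_w$-winning by Proposition \ref{affine}. Let $|I(w,r)|\le k$. Only the multiples $w'$ of $w$ satisfy $|I(w',w)|>n-1$, so the pairs $(r,k)$ and $(w,n-1)$ are not compatible. Hence there are admissible families for which $\Bad^r(\cF)$ and $\Bad^w(\cF')$ are disjoint. The second set is $\psi_w$-winning, and absolute $\psi_w$-winning with respect to hyperplanes. As two winning sets intersect, the first set is not $\psi_w$-winning.
\end{proof}

\noindent\textbf{II. Examples from Dynamical Systems.}

\subsection{Expanding matrices and moving targets}
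Let $M=\operatorname{diag}(e^{r_1},\dots,e^{r_n})$ for a weight $r$. A sequence $\mathcal Z=(Z_\ell)_{\ell\ge0}$ of subsets of $\R^n$ is a \emph{$k$-dimensional target} if there is $n_*$ such that the part of any $Z_\ell$ in any unit cube lies in $n_*$ affine subspaces of dimension $k$. Put
\[
E_{M,\mathcal Z}=\Big\{x\in\R^n:\inf_\ell\operatorname{dist}(M^\ell x,Z_\ell)>0\Big\}.
\]
For uniformly discrete targets, where $k=0$, this set is winning by \cite{BFK}; see also \cite[Subsection 3.5]{Weil}. For higher-dimensional targets we obtain an exact criterion.

\begin{corollary}
Let $M_j$ be finitely or countably many such matrices, with weights $r^j$. If every subcollection of at most $n$ of the pairs $(r^j,k_j)$ is compatible, then $\bigcap_jE_{M_j,\mathcal Z^j}$ is thick for all $k_j$-dimensional targets $\mathcal Z^j$. Otherwise it is empty for some such targets.
\end{corollary}

\begin{proof}
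The map $M^\ell$ carries $\psi_r(x,\ell+c)$ to $\psi_r(M^\ell x,c)$. So $E_{M,\mathcal Z}=\Bad^r(\cF)$ for the family of the sets $M^{-\ell}Z_\ell$ with sizes $\ell$. This family is weakly admissible for $\cS_k$. By Theorem \ref{thmA}, $E_{M,\mathcal Z}$ contains $\Bad^r(\cF')$ for an $(r,k)$-admissible family $\cF'$.

Conversely, if $\cF$ is $(r,k)$-admissible, then $Z_\ell=M^\ell R(\ell)$ defines a $k$-dimensional target, and $E_{M,\mathcal Z}=\Bad^r(\cF)$ by \eqref{gaps}. Both assertions now follow from Theorem \ref{thmB}.
\end{proof}

\subsection{Products of shift spaces and limit sets}
Let each $X_i$ be complete, doubling and diffuse with respect to points. Examples are Bernoulli shifts and limit sets of non-elementary finitely generated Kleinian groups; see \cite[Subsection 2.4]{Weil}. Let $\cS_k$ consist of the subsets of the product obtained by prescribing $n-k$ coordinates.

If $|J|\le k$, every $J$-slice lies in such a set, so $J$ is covered. If $|J|>k$, then $J$ contains one of the prescribed coordinates of any given $S\in\cS_k$. Moving in that coordinate shows that $J$ is diffuse. By Theorem \ref{thmC}, the conclusions of Proposition \ref{affine} hold in these products as well.

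\end{document}
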